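# The general form of a linear functional on an idempotent space: A proof by invertible scalars

Claude

*Autonomous unpublished manuscript*

**Abstract**—We give a short proof of the theorem of Litvinov, Maslov, and Shpiz on the general form of an $a$-linear functional on an idempotent $b$-space over a quasifield. Neither the space nor the quasifield is assumed complete, and the functional may take infinite values. The values of the functional are only compared with invertible elements of the original quasifield. One chain of equivalences then treats zero, finite, and infinite values together, and its last link gives uniqueness. We also show that the Boolean case of the theorem requires a separate definition of the representing functional.

*Key words*: Idempotent Functional Analysis, linear functional, quasifield, normal completion, Minkowski gauge.

**Contents.** 1. Introduction. 2. Idempotent spaces and functionals. 3. The structure of $a$-linear functionals. 4. Commentary.

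## 1. INTRODUCTION

### 1.1. Heuristics

A norm $p$ on a real vector space can be recovered from its unit ball $B$ by Minkowski's formula
$$p(y)=\inf\{t>0\mid y\in tB\}.$$
The reason is that $p(y)\le t$ if and only if $p(t^{-1}y)\le 1$. The triangle inequality plays no part.

Suppose now that a homogeneous functional $f$ on an idempotent space preserves arbitrary sums, i.e., least upper bounds. Its unit ball $\{y\mid f(y)\preccurlyeq\mathbf 1\}$ should then consist of all elements below a single element $x$, and Minkowski's formula should become
$$f(y)=\inf\{k\mid y\preccurlyeq k\odot x\}.$$
This is the basic structure theorem of Litvinov, Maslov, and Shpiz [1, Theorem 5.2].

### 1.2. The method

In the setting of [1], the scalars are only partially ordered and need not be invertible. The value $f(y)$ lies in a completion of the scalars and may be zero or infinite. The proof in [1] completes all the structures involved, divides by $f(y)$ when this is possible, and treats the zero value separately. The later proof in [2] uses residuation over complete semirings.

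We never divide by $f(y)$. The invertible scalars of the original quasifield already distinguish all elements of its completion (Lemma 3.1), so it suffices to know which of them lie above $f(y)$. Homogeneity answers this question at once.

Section 2 recalls the definitions. The whole proof is in Secs. 3.1 and 3.2; it uses no result of [1] and nothing beyond the standard properties of completion by cuts. Earlier work is discussed in Sec. 4.

## 2. IDEMPOTENT SPACES AND FUNCTIONALS

### 2.1. Completions

An idempotent semigroup $S$ is ordered by the rule $x\preccurlyeq y\iff x\oplus y=y$. We write $\oplus X$ for $\sup X$ and $\wedge X$ for $\inf X$.

The *normal completion* $\widehat S$, or completion by cuts, is a complete lattice containing $S$. The embedding preserves all existing least upper and greatest lower bounds, and
$$x=\oplus\{y\in S\mid y\preccurlyeq x\}=\wedge\{y\in S\mid x\preccurlyeq y\}\qquad\text{for all }x\in\widehat S;\tag{2.1}$$
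see [3]. The least and greatest elements of $\widehat S$ are denoted by $\mathbf 0=\oplus\varnothing$ and $\mathbb I=\wedge\varnothing$.

The *$b$-completion* $\widehat S_b$ consists of the elements of $\widehat S$ that have an upper bound in $S$. By (2.1), every element other than $\mathbb I$ belongs to $\widehat S_b$. Sums of bounded sets and infima of nonempty sets are the same in $\widehat S_b$ and in $\widehat S$.

### 2.2. Quasifields and $b$-spaces

From now on, we omit the multiplication sign $\odot$. Semirings have a unit $\mathbf 1\ne\mathbf 0$ but need not contain a zero.

**Definition 2.1** ([1, Definitions 3.6–3.8]). An idempotent semiring $K$ is a *quasifield* if each of its nonzero elements is the sum of a set of invertible elements, and $k\preccurlyeq\mathbf 1$ whenever the powers $k,k^2,\dots$ are bounded above.

Let $G$ be the group of elements invertible in $K$ itself. If $G=\{\mathbf 1\}$, then $K$ is the Boolean semifield $\{\mathbf 0,\mathbf 1\}$. By (2.1) and Definition 2.1,
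$$\text{every element of }\widehat K\text{ is the sum of a (possibly empty) subset of }G.\tag{2.2}$$

**Definition 2.2** ([1, Definitions 4.4 and 4.8]). A semimodule $V$ over a quasifield $K$ is an *idempotent $b$-space* if the products extend to the $b$-completions so that the following conditions hold.

(A) $\widehat K_b$ is a semifield, $\widehat V_b$ is a semimodule over it, and the products distribute over sums of sets bounded above, including the empty set.

(B) $(\wedge Q)x=\wedge(Qx)$ for every nonempty $Q\subset\widehat K_b$ and every $x\in\widehat V_b$ other than $\mathbb I$.

If the greatest element of $\widehat K$ or $\widehat V$ lies outside the $b$-completion, we put $\mathbf 0\,\mathbb I=\mathbf 0$ and $k\,\mathbb I=\mathbb I$ for $k\neq\mathbf 0$. Each $g\in G$ thus acts on $\widehat K$ and on $\widehat V$ as an order automorphism with inverse $g^{-1}$. In particular, $g\,\mathbb I=\mathbb I$.

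### 2.3. Functionals

**Definition 2.3** ([1, Definitions 2.5-a and 4.11]). A map $f\colon V\to\widehat K$ is an *$a$-linear functional* if $f(ky)=kf(y)$ for all $k\in K$, $y\in V$, and $f$ has an extension $\widehat f\colon\widehat V\to\widehat K$ that preserves arbitrary sums.

Such an extension is isotonic, and it is unique by (2.1).

**Definition 2.4.** Let $x,y\in\widehat V$. If $K\ne\{\mathbf 0,\mathbf 1\}$, put
$$x^*(y)=\wedge\{k\in K\mid y\preccurlyeq kx\}\in\widehat K.\tag{2.3}$$
If $K=\{\mathbf 0,\mathbf 1\}$, put
$$x^*(y)=\mathbf 0\ \text{ if }y\preccurlyeq x,\qquad x^*(y)=\mathbf 1\ \text{ otherwise}.\tag{2.3$'$}$$
The restriction of this map to $V$ is also denoted by $x^*$.

**Remark 2.1.** In [1, Definition 5.1], formula (2.3) is stated for all $K$. With that literal reading, the Boolean case of the theorem is false (Example 3.4.1). Formula (2.3′) describes the functional that actually appears in the Boolean part of the proof in [1]. This is our only change to the statement.

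## 3. THE STRUCTURE OF $a$-LINEAR FUNCTIONALS

Throughout this section, $V$ is an idempotent $b$-space over a quasifield $K$.

### 3.1. Comparison with invertible scalars

In the next two lemmas, $K\ne\{\mathbf 0,\mathbf 1\}$, so that $G\neq\{\mathbf 1\}$.

**Lemma 3.1.** *The element $\mathbb I\in\widehat K$ is not invertible, and*
$$a=\wedge\{g\in G\mid a\preccurlyeq g\}\qquad\text{for all }a\in\widehat K.$$

*Proof.* Since $g\,\mathbb I=\mathbb I$ for some $g\ne\mathbf 1$, the element $\mathbb I$ is not invertible. By (A), the lattice $\widehat K$ therefore consists of the ordered group $\widehat K_b\setminus\{\mathbf 0\}$ and two further elements, $\mathbf 0$ and $\mathbb I$. Inversion in this group, together with the interchange of $\mathbf 0$ and $\mathbb I$, is an order-reversing involution of $\widehat K$ that maps $G$ onto $G$. Applied to (2.2), it shows that every element is the infimum of a subset of $G$, and hence of all its upper bounds in $G$. ∎

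**Lemma 3.2.** *For all $x,y\in\widehat V$ and $g\in G$,*
$$x^*(y)\preccurlyeq g\iff y\preccurlyeq gx.$$

*Proof.* The implication from right to left follows from (2.3). The other implication is trivial if $x=\mathbb I$. Let $x\ne\mathbb I$ and $x^*(y)\preccurlyeq g$. The set $Q=\{k\in K\mid y\preccurlyeq kx\}$ is nonempty because $\wedge Q\preccurlyeq g\ne\mathbb I$. By (B), we have $y\preccurlyeq\wedge(Qx)=(\wedge Q)x\preccurlyeq gx$. ∎

### 3.2. The basic theorem

**Theorem 3.1** ([1, Theorem 5.2]). *For every nonzero $a$-linear functional $f$ on $V$, there is exactly one $x\in\widehat V_b$ such that $f=x^*$. It is given by*
$$x=\oplus\{y\in V\mid f(y)\preccurlyeq\theta\},\tag{3.1}$$
*where $\theta=\mathbf 1$ if $K\ne\{\mathbf 0,\mathbf 1\}$ and $\theta=\mathbf 0$ if $K=\{\mathbf 0,\mathbf 1\}$.*

*Proof.* Define $x\in\widehat V$ by (3.1). Since $\widehat f$ preserves sums, $\widehat f(x)\preccurlyeq\theta$. Hence, for $y\in V$,
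$$f(y)\preccurlyeq\theta\iff y\preccurlyeq x.\tag{3.2}$$
In the Boolean case, this says that $f=x^*$. Otherwise, for all $y\in V$ and $g\in G$,
$$f(y)\preccurlyeq g\iff f(g^{-1}y)\preccurlyeq\mathbf 1\iff g^{-1}y\preccurlyeq x\iff y\preccurlyeq gx\iff x^*(y)\preccurlyeq g.\tag{3.3}$$
The four steps use homogeneity, (3.2), the action of $g$, and Lemma 3.2, respectively. By Lemma 3.1, $f=x^*$.

If also $f=z^*$ with $z\in\widehat V$, then $f(y)\preccurlyeq\theta\iff y\preccurlyeq z$, by Lemma 3.2 with $g=\mathbf 1$ or by (2.3′). Thus $z=x$ by (2.1).

Finally, $\mathbb I^*$ is the zero functional: $\mathbb I^*(y)\preccurlyeq\wedge G=\mathbf 0$ by Lemma 3.1, and the Boolean case is clear from (2.3′). Since $f$ is nonzero, $x\ne\mathbb I$, and so $x\in\widehat V_b$. ∎

### 3.3. The converse and a criterion for $a$-linearity

The same two lemmas give the converse statement [1, Theorem 5.1], which was not needed above.

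**Proposition 3.1.** *The functional $x^*$ is $a$-linear for every $x\in\widehat V$.*

*Proof.* In the Boolean case, $x^*(\oplus Y)=\mathbf 0$ exactly when all $y\in Y$ lie below $x$. So $x^*$ preserves sums, and homogeneity reduces to $x^*(\mathbf 0)=\mathbf 0$.

Let $K\neq\{\mathbf 0,\mathbf 1\}$. For $Y\subset\widehat V$, $y\in V$, and $g,h\in G$, Lemma 3.2 gives
$$x^*(\oplus Y)\preccurlyeq g\iff\oplus Y\preccurlyeq gx\iff\oplus x^*(Y)\preccurlyeq g,$$
$$x^*(hy)\preccurlyeq g\iff y\preccurlyeq h^{-1}gx\iff h\,x^*(y)\preccurlyeq g.$$
By Lemma 3.1, $x^*$ preserves sums and commutes with $G$. Writing $k\in K$ as $\oplus S$ with $S\subset G$, we obtain
$$x^*(ky)=\bigoplus_{s\in S}x^*(sy)=\bigoplus_{s\in S}s\,x^*(y)=k\,x^*(y).$$
The last equality follows from (A) if $x^*(y)\neq\mathbb I$. If $x^*(y)=\mathbb I$, it holds because $S$ is empty exactly when $k=\mathbf 0$. ∎

The proof of Theorem 3.1 uses very little about $f$. This yields an analog of the closed kernel criterion for continuity, in which even additivity need not be assumed.

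**Corollary.** *Let $K\ne\{\mathbf 0,\mathbf 1\}$. A map $f\colon V\to\widehat K$ is $a$-linear if and only if it commutes with $G$ and the set $B=\{y\in V\mid f(y)\preccurlyeq\mathbf 1\}$ contains every $y\in V$ such that $y\preccurlyeq\oplus B$.*

*Proof.* The condition on $B$ is (3.2), so both conditions are necessary. If they hold, then (3.3) and Lemma 3.1 give $f=(\oplus B)^*$, and Proposition 3.1 applies. ∎

### 3.4. Examples

**3.4.1.** Let $K=\{\mathbf 0,\mathbf 1\}$, $V=K^2$, and $f(y_1,y_2)=y_1$. This functional is nonzero and $a$-linear, and it vanishes at $(\mathbf 0,\mathbf 1)$. Formula (2.3) would give $x^*(y)=\mathbf 1$ for every $x$ and every $y\ne\mathbf 0$, so it cannot represent $f$. With (2.3′), we have $f=(\mathbf 0,\mathbf 1)^*$.

**3.4.2.** Let $V=K=\mathbb R_{\max}$. The functional $\mathbf 0^*$ equals $+\infty$ at every real number. It is nonzero and $a$-linear but never takes the value $\mathbf 1$. The proof in [1] relies on the equality $f(x)=\mathbf 1$ and so passes over functionals of this kind. They need no special treatment in (3.3).

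**3.4.3.** Let $K$ consist of the finite convex functions on $\mathbb R$ and the constant $-\infty$, with the operations $\max$ and $+$. Its invertible elements are the affine functions, and it satisfies Definition 2.1. Here $\widehat K_b=K$, but the function $t^2$ is not invertible. So the semifield requirement in (A), which is written into [1, Definition 4.8], does not follow from Definition 2.1 alone.

## 4. COMMENTARY

**4.1.** Theorem 3.1, formula (3.1), and the use of (B) in Lemma 3.2 are due to Litvinov, Maslov, and Shpiz [1]; the theorem was announced in [4]. Their proof first replaces $K$ and $V$ by their $b$-completions. It then establishes two opposite inequalities at points where $f(y)$ is invertible, and uses a further lemma and a separate argument where $f(y)=\mathbf 0$. Here (3.3) replaces all these steps.

Example 3.4.3 shows that [1, Proposition 3.7], according to which $\widehat K_b$ is a semifield for every quasifield, fails as printed. We do not depend on it. The invertibility in (A) is part of the definition of a $b$-space, and it also follows from the other clauses of that definition.

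Indeed, standard semimodules in [1] are defined over semirings in which multiplication by any $c\neq\mathbb I$ preserves nonempty infima. For a nonzero such $c\in\widehat K_b$, write $c=\oplus S$ with $S\subset G$ and put $h=\wedge S^{-1}$. Then
$$\mathbf 1\preccurlyeq\wedge(S^{-1}c)=hc=\oplus(hS)\preccurlyeq\mathbf 1,$$
and symmetrically $ch=\mathbf 1$. If $\mathbb I\in\widehat K_b$, then $K$ is bounded above, and Definition 2.1 gives $\mathbb I=\mathbf 1$. Commutativity is not used anywhere in this paper.

**4.2.** The closest earlier proof, and the shortest one known to us, is that of Cohen, Gaubert, and Quadrat [2, Corollary 39]. They represent continuous linear forms on complete semimodules over complete reflexive semirings by means of residuation. Their result allows more general scalars than those considered here. Equivalence (3.2) is an instance of residuation, and the involution in Lemma 3.1 is what makes a completed semifield reflexive; neither idea is new.

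Their deduction is brief once that theory is in place. To obtain Theorem 3.1 from it, however, one must also:

1. make $\widehat K$ a complete semiring and verify its reflexivity;
2. make $\widehat V$ a complete semimodule over $\widehat K$, which includes multiplication by the infinite scalar;
3. prove that $\widehat f$ is homogeneous over $\widehat K$;
4. identify the residuation formula with (2.3), where the infimum runs over the incomplete semiring $K$.

The simplification offered here comes from testing against $G$ alone. The infinite scalar never acts, homogeneity is used only for $G$ acting on $V$, and no residuation calculus is needed. Of the four tasks above, only the order-theoretic facts in Lemmas 3.1 and 3.2 remain.

**4.3.** Poncet [5] proved a domain-theoretic generalization for complete modules over continuous complete semifields. Singer [6] and Singer and Nitica [7] studied homogeneous isotonic functions over $b$-complete semifields by residuation; the convention $\mathbf 0^{-1}=\mathbb I$ and the resulting inequalities are developed in [7]. Recovering a homogeneous function from one sublevel set goes back to Minkowski. For the max-plus version of this idea on $\mathbb R^n$, see Rubinov and Singer [8].
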